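\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}

\title{Instability of bound states without modulation:\\
a short proof of Ohta's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ohta proved that a bound state of an abstract nonlinear Schr\"odinger
equation is unstable if the constrained energy is coercive, modulo the
symmetry, in all directions but one, and decreases to second or third order
in the remaining direction. We give one short, self-contained proof of both
cases. Instead of constructing a modulated Lyapunov functional, we almost
maximize a fixed linear functional over time and phase. The two first-order
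conditions at that point contradict Taylor's formula. The proof also shows
that two of Ohta's hypotheses are unnecessary.
\end{abstract}

\section{The theorem}

We use the framework of Ohta \cite{O}. Let $X\hookrightarrow H$ be real
Hilbert spaces, with continuous and dense embedding, so that
$X\subset H\subset X^*$. We write $\|\cdot\|$ for the norm of $X$, and
$(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $H$. The
pairing of $X^*$ with $X$ is $\dual{\cdot}{\cdot}$. Let $J:X\to X$ be bounded,
bijective, and skew-symmetric for both inner products. Assume that the group
$T(s)=e^{sJ}$, which preserves both norms, is $2\pi$-periodic.

Let $E\in C^2(X,\R)$ be invariant under $T$. A \emph{solution} on an interval
$I$ is a function $u\in C(I,X)\cap C^1(I,X^*)$ satisfying $u_t=JE'(u)$, that is,
\begin{equation}\label{eq}
\frac{d}{dt}(u(t),x)=-\dual{E'(u(t))}{Jx}\qquad\text{for all }x\in X.
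\end{equation}
As in \cite{O}, we assume that each initial value in $X$ has a unique local
solution, and that $E(u)$ and $|u|$ are conserved.

Fix $\omega\in\R$ and put $S(u)=E(u)-\frac{\omega}{2}|u|^2$. Let
$\phi\in X\setminus\{0\}$ satisfy $S'(\phi)=0$, and set
\[
L=S''(\phi),\qquad \Orb=\{T(s)\phi:s\in\R\}.
\]
The bound state $T(\omega t)\phi$ is \emph{stable} if, for every
$\varepsilon>0$, all solutions starting sufficiently close to $\phi$ in $X$
exist for all $t\ge0$ and satisfy $\dist_X(u(t),\Orb)<\varepsilon$ for all
$t\ge 0$. Otherwise it is \emph{unstable}.

\begin{theorem}
Let $\psi\in X$ satisfy $|\psi|=1$ and $(\psi,\phi)=(\psi,J\phi)=0$. Suppose
that for some $k>0$,
\begin{equation}\label{coer}
\dual{Lw}{w}\ge k\|w\|^2\quad\text{on}\quad
W=\{w\in X:(w,\phi)=(w,J\phi)=(w,\psi)=0\}.
\end{equation}
Suppose also that one of the following holds:
\begin{itemize}
\item[\rm(a)] $\dual{L\psi}{\psi}<0$;
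\item[\rm(b)] $E\in C^3(X,\R)$, $L\psi=\mu\phi$ in $X^*$ for some $\mu\in\R$,
and $S'''(\phi)(\psi,\psi,\psi)\ne3\mu$.
\end{itemize}
Then $T(\omega t)\phi$ is unstable.
\end{theorem}

Case (a) contains Theorem~1 of \cite{O}. Case (b) contains Theorem~2 of
\cite{O}, the borderline result that is the main novelty of that paper.

\section{Previous proofs and what is new}

\paragraph{Previous work.}
For a branch $\phi_\omega$ of bound states, put
$d(\omega)=E(\phi_\omega)-\frac\omega2|\phi_\omega|^2$. Under the usual
spectral assumptions, instability for $d''<0$ is due to Shatah and Strauss
\cite{SS} and to Grillakis, Shatah and Strauss \cite{GSS}. Comech and
Pelinovsky \cite{CP} treated the borderline case $d''=0$, $d'''\neq0$ by
analyzing the dynamics near the degenerate zero eigenvalue. Ohta's theorems
need no branch. They recover these results in the present setting, together
with Maeda's result \cite{M1} for Morse index two, and they also apply at
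bifurcation points, where $\mu=0$.

The simplest earlier proof of the full theorems that I know is Ohta's own.
Apart from finding initial data of lower energy, it has four parts.
\begin{enumerate}
\item A $C^2$ phase $\theta(u)$ is constructed near $\Orb$ by the implicit
function theorem. This is quoted from \cite[Lemma~3.2]{GSS}.
\item The functional $A(u)=(T(\theta(u))u,J^{-1}\psi)$ is differentiated
along solutions, using a chain rule for curves that are differentiable only
in $X^*$, quoted from \cite[Lemma~4.6]{GSS}. This gives a second functional
$P$, involving $\theta'(u)$, for which a representation formula is derived.
\item An inequality between $E$ and $P$ is proved for all $u$ near $\Orb$
with $|u|=|\phi|$. The two cases need different inequalities with separate
proofs \cite[Lemmas~3 and~5]{O}.
\item One shows that $P$ keeps its sign and stays away from zero along the
solution, so that $A$ is unbounded.
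\end{enumerate}

Maeda \cite{M2} later treated higher-order degeneracy and more general
Hamiltonian systems, using two modulation parameters. He assumes a smooth
branch and that $\ker L$ comes only from the symmetry, which excludes
$\mu=0$. Ohta's scheme is adapted to particular systems in \cite{CO,KO}. For
specific equations, degenerate instability has also been proved by combining
modulation with virial identities; see Wu \cite{W}, Fukaya and Hayashi
\cite{FH}, and Ning \cite{N}. Those arguments use structure that is absent
from the abstract setting.

\paragraph{What is new.}
The proof below uses none of the parts 1--4 and quotes no result from
stability theory. We look at a point where $T(s)u(t)$, as $t$ and $s$ vary
freely, comes almost as close as possible in $H$ to the fixed vector
$\phi+K^{-1}J^{-1}\psi$, with $K$ large. Since $|u|$ is conserved, this means
almost maximizing a \emph{linear} functional. There are three gains.
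\begin{itemize}
\item The phase is an independent variable, so no phase function is
constructed or differentiated. The only time derivative needed is the
equation \eqref{eq} itself.
\item No inequality on a neighborhood, and no sign or monotonicity along the
flow, is needed. We expand along one sequence of points. The same computation
settles case (a) and reduces case (b) to a single direction.
\item Two hypotheses of \cite{O} disappear. One is the regularity condition in
(A1) there, that $(\phi,\cdot)_X=(g,\cdot)$ for some $g\in X$. For the standard
pair $H^1(\R^N)\subset L^2(\R^N)$ this means $\phi\in H^3$. The other is the
condition $(J\phi,\psi)_X=0$ in (A2b).
\end{itemize}

To my knowledge this argument is new, but several ingredients are borrowed.
Testing against $J^{-1}\psi$ goes back to \cite{SS,GSS}. The curve in Step~1,
and the decomposition and the linear combination in Step~3, are from
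\cite{O}. That low energy makes the coercive component negligible is also
used in \cite{M2}. The penalization in Lemma~\ref{select} is an elementary
form of Ekeland's idea \cite{E}.

\section{The proof}

Differentiating $S(T(s)u)=S(u)$ and $S'(T(s)\phi)=0$ at $s=0$ gives
\begin{equation}\label{sym}
\dual{S'(u)}{Ju}=0,\qquad LJ\phi=0.
\end{equation}
Expanding the square gives
\begin{equation}\label{sphere}
(\phi,z)=-\tfrac12|z|^2\qquad\text{whenever }|\phi+z|=|\phi|.
\end{equation}

\begin{lemma}\label{select}
Let $u$ be a solution on $[0,\infty)$, let $\xi\in X$, and let $\delta>0$.
There is a point $v=T(s)u(t)$ such that
\[
(v,\xi)=\max_{\sigma\in\R}\,(T(\sigma)v,\xi),\qquad
(v,J\xi)=0,\qquad |\dual{S'(v)}{J\xi}|\le\delta .
\]
\end{lemma}

\begin{proof}
The function $f(t,s)=(T(s)u(t),\xi)=(u(t),T(-s)\xi)$ is continuous, bounded,
and periodic in $s$. Choose $t_*$ with $\delta t_*>2\sup|f|$. Then
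$f(t,s)-\delta|t-t_*|$ attains its maximum over $[0,\infty)\times\R$, at a
point $(t,s)$ with $t>0$. Put $v=T(s)u(t)$. Maximality in $s$ gives the first
assertion, and also $0=\partial_sf=-(v,J\xi)$. Maximality in $t$ gives
$|\partial_tf|\le\delta$, because the penalty is $\delta$-Lipschitz. Finally,
by \eqref{eq}, the invariance of $E$, and $(v,J\xi)=0$,
\[
\partial_tf=-\dual{E'(v)}{J\xi}=-\dual{S'(v)}{J\xi}.\qedhere
\]
\end{proof}

\begin{lemma}\label{peak}
For all large $K$, the point $\phi$ is the only maximizer on $\Orb$ of
$p\mapsto(p,\,J^{-1}\psi+K\phi)$.
\end{lemma}

\begin{proof}
Since $J\phi\ne0$, the map $s\mapsto T(s)\phi$ has a least period $\ell>0$.
Put $y=T(s)\phi-\phi=sJ\phi+O(s^2)$. The quotient $(y,J^{-1}\psi)/|y|^2$ is
continuous for $0<|s|\le\ell/2$. It stays bounded as $s\to0$, because
$(J\phi,J^{-1}\psi)=-(\phi,\psi)=0$. So it is at most some constant $C$. For
$K>2C$ and $y\ne0$, \eqref{sphere} gives
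$(y,J^{-1}\psi+K\phi)\le(C-K/2)|y|^2<0$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Put
\[
\xi=J^{-1}\psi+K\phi,\qquad \chi=\psi-\frac{J\phi}{K|J\phi|^2}.
\]
Thus $\chi$ is the direction orthogonal to $J\xi=\psi+KJ\phi$ in the plane
spanned by $\psi$ and $J\phi$. Fix $K>0$ so large that Lemma~\ref{peak}
applies and, in case (b),
\[
\kappa:=S'''(\phi)(\chi,\chi,\psi)-\mu|\chi|^2-2\mu\neq0.
\]
This is possible since $\chi\to\psi$ as $K\to\infty$. Suppose that the bound
state is stable.

\medskip\noindent\emph{Step 1: data of lower energy.}
The curve $\gamma(\lambda)=(1-\lambda^2/|\phi|^2)^{1/2}\phi+\lambda\psi$
satisfies $|\gamma(\lambda)|=|\phi|$, $\gamma'(0)=\psi$ and
$\gamma''(0)=-\phi/|\phi|^2$. For $e=S\circ\gamma$ we have $e'(0)=0$ and
$e''(0)=\dual{L\psi}{\psi}$. In case (a), $e''(0)<0$. In case (b),
$e''(0)=\mu(\phi,\psi)=0$ and
\[
e'''(0)=S'''(\phi)(\psi,\psi,\psi)+3\dual{L\psi}{\gamma''(0)}
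=S'''(\phi)(\psi,\psi,\psi)-3\mu\ne0.
\]
In both cases there are $\lambda_n\to0$ with
$\delta_n:=S(\phi)-S(\gamma(\lambda_n))>0$.

\medskip\noindent\emph{Step 2: one point from each solution.}
By stability, the solution starting at $\gamma(\lambda_n)$ is global for large
$n$. Apply Lemma~\ref{select} to it with $\delta=\delta_n$, and call the
resulting point $v_n$. Together with the conservation laws, this gives
\begin{equation}\label{points}
|v_n|=|\phi|,\quad S(v_n)=S(\phi)-\delta_n,\quad
(v_n,J\xi)=0,\quad |\dual{S'(v_n)}{J\xi}|\le\delta_n.
\end{equation}
By stability, $\dist_X(v_n,\Orb)\to0$. Since $\Orb$ is compact, every
subsequence of $(v_n)$ has a limit point in $\Orb$. By the first assertion of
Lemma~\ref{select}, this point maximizes $(\cdot,\xi)$ on $\Orb$, so it equals
$\phi$ by Lemma~\ref{peak}. Hence $v_n\to\phi$ in $X$.

\medskip\noindent\emph{Step 3: second order.}
We drop the index $n$; the symbols $O$ and $o$ refer to $n\to\infty$. Put
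$z=v-\phi$ and $r=\|z\|$. Then $r\to0$, and $r>0$ because $\delta>0$.
Decompose $z$ orthogonally in $H$:
\[
z=a\phi+bJ\phi+c\psi+w,\qquad w\in W,\qquad |c|+\|w\|=O(r).
\]
By \eqref{sphere}, $a=O(r^2)$. Since $(v,J\xi)=(\phi,J\xi)=0$, we have
$(z,J\xi)=0$, that is,
\begin{equation}\label{dec}
K(J\phi,z)=-c.\qquad\text{Hence}\qquad z=c\chi+w+O(r^2)\quad\text{in }X.
\end{equation}
As $L$ is symmetric and $LJ\phi=0$, Taylor's formula gives
\begin{align}
-2\delta&=\dual{L(c\psi+w)}{c\psi+w}+o(r^2),\label{T0}\\
S'(v)&=L(c\psi+w)+o(r)\quad\text{in }X^*.\label{T1}
\end{align}
By \eqref{T0}, $\delta=O(r^2)$. Pairing \eqref{T1} with $J\xi=\psi+KJ\phi$ and
using \eqref{points}, we therefore get $\dual{L(c\psi+w)}{\psi}=o(r)$.
Subtracting $2c$ times this from the right side of \eqref{T0} yields
\[
2\delta+\dual{Lw}{w}+\bigl(-c^2\dual{L\psi}{\psi}\bigr)=o(r^2).
\]
In both cases the three terms are nonnegative, so each is $o(r^2)$. By
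\eqref{coer}, $\|w\|=o(r)$. Thus
\begin{equation}\label{line}
\delta=o(r^2),\qquad z=c\chi+o(r),\qquad |c|/r\to1/\|\chi\|>0.
\end{equation}
The third term now forces $\dual{L\psi}{\psi}=0$. This is a contradiction in
case (a).

\medskip\noindent\emph{Step 4: third order.}
In case (b), Taylor's formula, \eqref{sphere} and \eqref{line} give
\begin{align}
\dual{S'(v)}{\psi}
&=\mu(\phi,z)+\tfrac12S'''(\phi)(z,z,\psi)+o(r^2)\notag\\
&=\tfrac12c^2\bigl(S'''(\phi)(\chi,\chi,\psi)-\mu|\chi|^2\bigr)+o(r^2).
\label{first}
\end{align}
By \eqref{T1}, $S'(v)=c\mu\phi+o(r)$. So \eqref{sym} and \eqref{dec} give
\begin{equation}\label{second}
K\dual{S'(v)}{J\phi}=-K\dual{S'(v)}{Jz}
=c\mu K(J\phi,z)+o(r^2)=-\mu c^2+o(r^2).
\end{equation}
Adding, $\dual{S'(v)}{J\xi}=\frac12\kappa c^2+o(r^2)$. By \eqref{points} and
\eqref{line}, the left side is $o(r^2)$, while $c^2/r^2$ has a positive limit.
Hence $\kappa=0$, a contradiction.
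\end{proof}

\section{A remark on regularity}

This remark is not needed for the Theorem. The hypothesis $E\in C^3$ served
only for Step~1 and for \eqref{first}, and the sign of
$\dual{S'(v)}{J\xi}$ never mattered. So the same proof handles the example at
the end of \cite[\S8.3]{O}, for which Colin and Ohta \cite[\S4]{CO} had to
rework the Lyapunov argument.

In that example $X=H^1_{\rm rad}(\R^N)^2$ and $H=L^2_{\rm rad}(\R^N)^2$ with
$N\le3$, $Ju=(iu_1,2iu_2)$, and
\[
E(u)=\int\Bigl(\tfrac12|\nabla u|^2-\tfrac13|u_1|^3-\tfrac13|u_2|^3
-\tfrac12\operatorname{Re}(u_1^2\overline{u_2})\Bigr)dx,
\]
which is not $C^3$. Let $\omega<0$, and let $\varphi$ be the positive radial
$H^1$ solution of $-\Delta\varphi-\omega\varphi=\varphi^2$. Take
$\phi=(0,\varphi)$ and $\psi=(\psi_1,0)$ with
$\psi_1=\varphi/\|\varphi\|_{L^2}$. Then $L\psi=0$ and \eqref{coer} holds
\cite[\S4]{CO}. With $m=\int\psi_1^3\,dx>0$, direct computation gives
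\begin{gather*}
S(\gamma(\lambda))-S(\phi)=-\tfrac m3|\lambda|^3+O(\lambda^4),\\
\dual{S'(\phi+z)}{\psi}
=-\operatorname{Re}\int(|z_1|z_1+z_1\overline{z_2})\psi_1\,dx .
\end{gather*}
The first formula replaces Step~1. Steps~2 and~3 and \eqref{second} are
unchanged, with $\mu=0$. The first component of $\chi$ is $\psi_1$ and its
second is purely imaginary. So the second formula and \eqref{line} give
$\dual{S'(v)}{J\xi}=-m\,c|c|+o(r^2)$, which is the same contradiction.

\end{document}
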